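# Computing the partition function for dense subsets at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma(S)$ denote the edge density of a set $S$ of vertices in a graph with $n$ vertices. We consider the partition function $\sum_S\exp\{\gamma m\sigma(S)\}$, where $S$ ranges over the $m$-subsets. Barvinok and Della Pella approximated it in quasi-polynomial time for fixed $0<\gamma<1$ and $n\gg m$, and left larger $\gamma$ open. We approximate it within relative error $\epsilon$, for all real $\gamma$ and all $m\le n$, deterministically in $(n/\epsilon)^{O(1+|\gamma|^9)}$ time. This is a fully polynomial approximation scheme for every fixed $\gamma$. We also give a randomized algorithm of complexity $(8m)^{\gamma^2/2}(n/\epsilon)^{O(1)}$. Under a planted clique hypothesis, its exponent is optimal up to a factor of $O(\ln\gamma)$.

## 1. Introduction and main results

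Let $G=(V,E)$ be a simple graph on $V=\{1,\dots,n\}$ and let $2\le m\le n$. The *density* $\sigma(S)$ of an $m$-subset $S\subset V$ is the number of edges inside $S$ divided by $\binom m2$. Maximizing $\sigma(S)$ includes the clique problem. We study an exponential average of the densities, which serves as a smooth substitute for the maximum.

**(1.1) Partition function.** For a real $\gamma$, let
$$\operatorname{den}_m(G;\gamma)=\binom nm^{-1}\sum_{|S|=m}\exp\{\gamma m\sigma(S)\}.\tag{1.1.1}$$
Suppose that $\gamma>0$ and that at least an $e^{-cm}$ fraction of the $m$-subsets have density at least $\sigma_0$. Then $(\gamma m)^{-1}\ln\operatorname{den}_m(G;\gamma)$ lies between $\sigma_0-c/\gamma$ and $\max_S\sigma(S)$. A larger $\gamma$ therefore detects rarer dense subsets.

Barvinok [Ba15] introduced (1.1.1) and approximated it within relative error $\epsilon$ in $n^{O(\ln m-\ln\epsilon)}$ time when $\gamma$ is a small constant. Barvinok and Della Pella [BD20] obtained the same complexity for each fixed $0<\gamma<1$, provided $n\ge\omega(\gamma)m$. They left open whether an efficient algorithm exists for every fixed $\gamma$. We show that it does. We also make the running time polynomial and remove the condition on $n/m$.

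**(1.2) Multivariate partition function.** As in [BD20], for a symmetric $n\times n$ matrix $Z=(z_{ij})$ with zero diagonal we write
$$P_m(Z)=\sum_{|S|=m}\exp\Big\{\sum_{\{i,j\}\subset S}z_{ij}\Big\}.$$
We consider real matrices such that
$$|z_{ij}|\le\frac{\beta}{m-1}\quad\text{for all } i,j.\tag{1.2.1}$$
If $z_{ij}=\gamma/(m-1)$ on the edges of $G$ and $z_{ij}=-\gamma/(m-1)$ on the non-edges, then $P_m(Z)=e^{-\gamma m/2}\binom nm\operatorname{den}_m(G;\gamma)$. Hence the theorems below apply to (1.1.1) with $\beta=|\gamma|$.

All implied constants are absolute. Inputs are rational, and running times omit a factor polynomial in their bit size.

**(1.3) Theorem.** *There is a deterministic algorithm which, given $2\le m\le n$, a real matrix $Z$ satisfying (1.2.1) and $0<\epsilon<1$, approximates $P_m(Z)$ within relative error $\epsilon$ in $(n/\epsilon)^{O(1+\beta^9)}$ time.*

In particular, the complexity remains quasi-polynomial when $\gamma$ is as large as any fixed power of $\ln n$. We have not optimized the exponent 9. Randomness gives a much better dependence on $\beta$.

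**(1.4) Theorem.** *There is a randomized algorithm which, on the same input, approximates $P_m(Z)$ within relative error $\epsilon$ with probability at least $3/4$ in*
$$(8m)^{\beta^2/2}(n/\epsilon)^{O(1)}$$
*time. In the same time one can sample an $m$-subset with probability proportional to its weight in $P_m(Z)$, up to an error of $\epsilon$ in total variation.*

The closest other results concern the Ising model. For dense models, convex hierarchies approximate the logarithm of the partition function within $\epsilon n$ [Ri16], [JKR19]. Koehler, Lee and Risteski [KLR22] obtain a randomized relative approximation when all but boundedly many eigenvalues of the interaction lie in an interval of length one. Condition (1.2.1) gives no such bound when $m\ll n$.

Among deterministic polynomial algorithms, those of Yin and Zhang [YZ26] allow unbounded degrees, but start from a high-temperature condition and extend it through zero-free regions. Yi [Yi26] treats couplings $|J_{ij}|\le\beta/n$ when there is no external field and the largest eigenvalue of $J$ stays a fixed distance below 1. Theorem 1.3 removes this spectral condition and allows bounded fields.

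**(1.5) Corollary.** *Let $J$ be a real symmetric $n\times n$ matrix with zero diagonal and $|J_{ij}|\le\beta/n$, and let $b\in[-\beta,\beta]^n$. Then $\sum_{s\in\{\pm1\}^n}\exp\{\frac12\langle Js,s\rangle+\langle b,s\rangle\}$ can be approximated deterministically within relative error $\epsilon$ in $(n/\epsilon)^{O(1+\beta^9)}$ time.*

The algorithm of [BD20] rests on a zero-free region for $P_m$, which does not extend to $\beta>1$. Instead, we split the $m$-subsets into polynomially many pieces. Apart from a small total mass, the weights on each piece are dominated by an explicit product measure, up to a polynomial factor. Additive approximations then suffice.

Several ideas come from earlier work. Enumerating a few linear statistics goes back to Frieze and Kannan [FK99], and large eigenvalues are treated separately in [KLR22]. Coarser decompositions into product measures appear in [EG18] and [Au19]. Conditioning on a random sample is the basis of correlation rounding, see [JKR19]. Our additive approximation uses a greedy form of Maurey's sparsification [Pi81]. Yin and Zhang [YZ26] applied the same compression of sums of products to deterministic counting.

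Section 2 contains entropy estimates. We construct the product measures in Section 3 and prove Theorem 1.3 and Corollary 1.5 in Section 4. In Section 5 we show that the threshold 1 for the zero-free region of [BD20] is sharp, and that the exponent in Theorem 1.4 is conditionally almost optimal. Theorem 1.4 is proved in Section 6, which depends only on Section 2.

## 2. Preliminaries

**(2.1) Measures on subsets.** The case $m=n$ is trivial, so we assume $m<n$. We identify sets with their indicator vectors and let $X\subset\{0,1\}^n$ be the set of $m$-subsets. We write $a_+=\max\{a,0\}$, use $\|\cdot\|$ for the Euclidean norm, and put
$$H(x)=\tfrac12\langle Zx,x\rangle\ \text{ for } x\in\mathbb R^n,\qquad P=P_m(Z),\qquad \mu(x)=e^{H(x)}/P\ \text{ for } x\in X.$$
Note that $|z_{ij}|\le2\beta/m$. For $h\in\mathbb R^n$ and $p\in(0,1)^n$, we define probability measures
$$\nu_h(x)=e^{\langle h,x\rangle-\Lambda(h)}\ \text{ on } X,\qquad \pi_p(x)=\prod_i p_i^{x_i}(1-p_i)^{1-x_i}\ \text{ on }\{0,1\}^n,$$
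where $\Lambda(h)$ is the normalizing constant.

Let $\mathcal Q=\{p\in[0,1]^n:\sum_i p_i=m\}$. Let $p(h)\in\mathcal Q$ be the unique point for which $\ln\frac{p_i}{1-p_i}-h_i$ does not depend on $i$. Finally, let
$$\operatorname{ent}(p)=-\sum_i\big(p_i\ln p_i+(1-p_i)\ln(1-p_i)\big),\qquad F(p)=H(p)+\operatorname{ent}(p).$$

**(2.2) Lemma.**

1. *We have $\nu_h(x)\le(n+1)\pi_{p(h)}(x)$ for all $x\in X$.*
2. *We have $F(p)\le\ln P+\beta+\ln(n+1)$ for all $p\in\mathcal Q\cap(0,1)^n$.*

*Proof.* If a sum of independent Bernoulli variables has an integer mean, that mean is a most likely value [Da64]. Hence $\pi_{p(h)}(X)\ge1/(n+1)$. Part (1) follows, since $\nu_h$ is $\pi_{p(h)}$ conditioned on $X$.

In Part (2), the point $p$ lies in the relative interior of the convex hull of $X$, so it is the mean of some $\nu_h$. By Part (1), the entropy of $\nu_h$ is at least
$$-\mathbf E_{\nu_h}\ln\pi_{p(h)}(x)-\ln(n+1)\ge\operatorname{ent}(p)-\ln(n+1).$$
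Under $\nu_h$, distinct coordinates have non-positive covariance, by Newton's inequality $e_{m-2}e_m\le e_{m-1}^2$ for elementary symmetric polynomials. Since $\sum_i x_i$ is constant,
$$\sum_{i\ne j}|\operatorname{cov}(x_i,x_j)|=\sum_i\operatorname{var}x_i\le m.$$
Thus $\mathbf E_{\nu_h}H\ge H(p)-\beta$. By Jensen's inequality, $\ln P$ is at least $\mathbf E_{\nu_h}H$ plus the entropy of $\nu_h$. ∎

We write $\mathrm{KL}(\lambda\|\nu)=\sum\lambda\ln(\lambda/\nu)$.

**(2.3) Lemma.** *Let $\lambda$ and $\nu$ be distributions on the $r$-subsets of a finite set, with $\nu(x)$ proportional to $e^{\langle h,x\rangle}$. Let $\lambda_k,\nu_k$ be the laws of a uniformly chosen $k$-subset of the random set, and let $D_k=\mathrm{KL}(\lambda_k\|\nu_k)$. Then*
$$D_1\le D_r/r\le D_r-D_{r-1}.$$

*Proof.* Cryan, Guo and Mousa [CGM21, Section 4] prove that $D_{k-1}\le(1-1/k)D_k$ for $2\le k\le r$ whenever the generating polynomial of $\nu$ is homogeneous and strongly log-concave. Here it is an elementary symmetric polynomial in positively scaled variables, which has this property. ∎

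By a *$t$-tuple* we mean a sequence $T$ of $t$ distinct elements of $V$. We put
$$h_T=\frac{m-1}{t}Z\mathbf 1_T,\qquad h_\emptyset=0,$$
so that $\|h_T\|_\infty\le\beta$. For a measure $\lambda$ on $X$, let $\lambda^T$ be $\lambda$ conditioned on $T\subset x$. The next lemma shows that a sample from $x$ predicts the rest of $x$.

**(2.4) Lemma.** *Let $\lambda(x)$ be proportional to $\exp\{H(x)+\langle c,x\rangle+\psi(x)\}$ on $X$, where $c\in\mathbb R^n$ and $\psi$ changes by at most $\kappa$ when one element of $x$ is replaced. Choose $x$ from $\lambda$, and then a uniformly random $t$-tuple $T\subset x$. For $1\le t<m$,*
$$\frac1{m-t}\,\mathbf E\,\mathrm{KL}\big(\lambda^T\,\|\,\nu_{c+h_T}^T\big)\le\frac{\beta^2}{2t}+\frac{\kappa^2}8.$$
*For $t=0$ and $\psi=0$, the left side is at most $\beta^2/2$.*

*Proof.* Given $T$, the law of $x$ is $\lambda^T$. Choose $v$ uniformly in $x\setminus T$ and let $I=x\setminus\{v\}$. Given $I$, the tuple $T$ is uniform in $I$, and $v$ is independent of $T$ with law
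$$\rho(v)\propto\exp\{c_v+(Z\mathbf 1_I)_v+\psi_v\}\quad\text{for } v\notin I,\qquad\text{where }\psi_v=\psi(I\cup\{v\}).$$
The corresponding law under $\nu^T_{c+h_T}$ is proportional to $\rho(v)e^{w_v-\psi_v}$, where $w=h_T-Z\mathbf 1_I$.

Apply Lemma 2.3 to $x\setminus T$ with $r=m-t$. By the chain rule, $D_r-D_{r-1}$ is the expected divergence between these two laws of $v$. Hence the left side in the lemma is at most
$$\mathbf E\Big(\ln\sum_v\rho(v)e^{w_v-\psi_v}-\sum_v\rho(v)(w_v-\psi_v)\Big).\tag{2.4.1}$$
Fix $I$ and let $t\ge1$. The $v$-th coordinate of $h_T$ is the average of $t$ numbers drawn without replacement from a population in $[-\beta,\beta]$ with mean $(Z\mathbf 1_I)_v$. Therefore $\mathbf Ew_v=0$, and $\mathbf Ee^{w_v}\le e^{\beta^2/(2t)}$ by Hoeffding's inequality for sampling without replacement [Ho63]. By concavity of the logarithm, (2.4.1) is at most
$$\frac{\beta^2}{2t}+\mathbf E\Big(\ln\sum_v\rho(v)e^{-\psi_v}+\sum_v\rho(v)\psi_v\Big)\le\frac{\beta^2}{2t}+\frac{\kappa^2}8.$$
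The last step is Hoeffding's lemma, as the numbers $\psi_v$ lie in an interval of length $\kappa$. For $t=0$ and $\psi=0$, we apply Hoeffding's lemma directly to (2.4.1), using $|w_v|\le\beta$. ∎

## 3. Domination by product measures

**(3.1) Parameters.** In Sections 3 and 4 we assume, as we may, that $\beta\ge1$ and $1/\epsilon\ge2$ are integers. Let
$$\ell=\ln\frac n\epsilon,\qquad \theta=10^{-4}\beta^{-2},\qquad t=10^6\beta^4,\qquad u=3t\ell,\qquad k=\lceil\log_2(1/\epsilon)\rceil.$$
In this section we suppose that
$$m\ge C\beta^8\ell\tag{3.1.1}$$
for a sufficiently large absolute constant $C$. Smaller $m$ are treated in Section 4.2. In particular,
$$u\le\theta m/40,\qquad 4\sqrt{mu}\le\theta m/2,\qquad kt^2\le m/2.\tag{3.1.2}$$
For a $t$-tuple $T$, let $p^T=p(h_T)$ and $\pi_T=\pi_{p^T}$. We write $\mathbf E_{T\subset x}$ for the average over the $t$-tuples in $x$.

We first show that $\pi_T$ is a rough approximation of $\mu$.

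**(3.2) Lemma.** *For all $x\in X$ outside a set of $\mu$-measure at most $2\epsilon$,*
$$\mathbf E_{T\subset x}\Big|\ln\frac{\mu(x)}{\pi_T(x)}\Big|\le\frac{\theta m}{50}.$$

*Proof.* Let
$$\Delta(x)=\mathbf E_{T\subset x}\ln\frac{\mu(x)}{\nu_{h_T}(x)}=\Big(\frac2m-1\Big)H(x)+\mathbf E_{T\subset x}\Lambda(h_T)-\ln P.$$
Replacing one element of $x$ changes $H$ by at most $2\beta$. It affects a fraction $t/m$ of the tuples. For each of them, it changes $h_T$ by at most $2\beta/t$ in every coordinate, and hence $\Lambda(h_T)$ by at most $2\beta m/t$. So $\Delta$ changes by at most $4\beta$.

Let $\tau=1/(2\sqrt t)$ and let $\lambda$ be proportional to $\mu e^{\tau\Delta}$. Lemma 2.4 with $\kappa=4\beta\tau$ gives
$$\mathbf E_\lambda\mathbf E_{T\subset x}\ln\frac{\lambda^T(x)}{\nu^T_{h_T}(x)}\le\frac{\beta^2m}t.$$
Clearly $\lambda^T(x)\ge\lambda(x)$. If $\nu_{h_T}$ is conditioned to contain fewer than $m$ given elements, the inclusion probabilities of the other elements sum to at least 1. They differ from each other by factors of at most $e^{2\beta}$. Hence $\nu_{h_T}\{x:T\subset x\}\ge(e^{-2\beta}/n)^t$, and
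$$\mathrm{KL}(\lambda\|\mu)+\mathbf E_\lambda\Delta\le A,\qquad\text{where } A=\beta^2m/t+t(2\beta+\ln n).$$
Since $0\le\mathrm{KL}(\lambda\|\mu)=\tau\mathbf E_\lambda\Delta-\ln\mathbf E_\mu e^{\tau\Delta}$, we get $\mathbf E_\mu e^{\tau\Delta}\le e^{\tau A}$. So $\Delta(x)\le A+2\sqrt t\,\ell$ outside a set of measure at most $\epsilon$.

For each $T$, the points with $\mu(x)<\epsilon n^{-t}\pi_T(x)$ have total measure at most $\epsilon n^{-t}$. So, outside another set of measure at most $\epsilon$, we have $\ln(\mu(x)/\pi_T(x))\ge-t\ell$ for all $T$. For the remaining $x$, Lemma 2.2(1) bounds the average in question by
$$A+2\sqrt t\,\ell+\ln(n+1)+2t\ell=\theta m/100+O(\beta^5\ell).$$
The proof follows by (3.1.1). ∎

For $w\in\mathbb R^n$, we define the convex function
$$\operatorname{ex}_T(w)=\sum_i(w_i-2p_i^T)_+.$$
Where it is small, $H$ is weak compared to the entropy in all but $O(\beta^2)$ directions.

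**(3.3) Lemma.** *For each $t$-tuple $T$ one can compute in polynomial time a matrix $U=U_T$, with $n$ columns, at most $4\cdot10^4\beta^2$ rows and entries in $n^{-2}\mathbb Z$, with the following properties.*

1. *If $w_i>0$ for all $i$ and $\operatorname{ex}_T(w)\le\theta m$, then*
$$H(v)\le\|Uv\|^2+\frac18\sum_i\frac{v_i^2}{w_i}\quad\text{for all } v\in\mathbb R^n.$$
2. *We have $\|Uv\|\le2\sqrt m\,\|Zv\|_\infty+1$ for all $v\in[-1,1]^n$.*

*Proof.* Let $D=\operatorname{diag}(p^T)$ and $K=D^{1/2}ZD^{1/2}$. The squares of the entries of $K$ sum to at most $4\beta^2$. So at most $4\cdot10^4\beta^2$ eigenvalues of $K$ exceed $0.01$ in absolute value. Let the rows of $\Pi$ be the corresponding orthonormal eigenvectors and let $W=\Pi D^{1/2}Z$. We obtain $U$ by rounding the entries of $2W$. Then
$$\|Wv\|\le\sqrt m\,\|Zv\|_\infty\quad\text{and}\quad\|(U-2W)v\|\le n^{-3/2}\|v\|_1,$$
which gives Part (2).

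For Part (1), let $N=(\sum_iv_i^2/w_i)^{1/2}$. Write $v=v'+v''$, where $v_i'=v_i\min\{1,2p_i^T/w_i\}$. Then $\|D^{-1/2}v'\|\le\sqrt2N$. Since $\sum_iw_i\le3m$, the Cauchy–Schwarz inequality gives
$$\|v\|_1\le\sqrt{3m}\,N,\qquad\|v''\|_1\le\sqrt{\theta m}\,N,\qquad\text{and hence}\quad\|Zv''\|_\infty\le0.02N/\sqrt m.$$
The component of $D^{1/2}Zv=KD^{-1/2}v'+D^{1/2}Zv''$ orthogonal to the rows of $\Pi$ has norm at most $0.01\sqrt2N+0.02N\le0.035N$. Therefore
$$2H(v)=\langle D^{-1/2}v',D^{1/2}Zv\rangle+\langle Zv'',v\rangle\le\sqrt2N\|Wv\|+0.09N^2.$$
As $\|Wv\|\le\frac12\|Uv\|+N/n$, we get
$$H(v)\le\frac{N\|Uv\|}{2\sqrt2}+\Big(0.045+\frac1n\Big)N^2\le\|Uv\|^2+\Big(\frac1{32}+0.045+\frac1n\Big)N^2.$$
The last coefficient is less than $1/8$ by (3.1.1). ∎

When $m\ll n$, a point $x\in X$ is too concentrated for $\operatorname{ex}_T(x)$ to be small. We replace it by the vector $y=y(x)$ of its successive conditional probabilities,
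$$y_i=\mu(x_i=1\mid x_1,\dots,x_{i-1}),\qquad\text{and put}\quad\xi=x-y.$$
We also write $d(y,p)=\sum_i(\sqrt{y_i}-\sqrt{p_i})^2$.

**(3.4) Lemma.** *Let $\mathcal P\subset(0,1)^n$ and $\mathcal S\subset[-1,1]^n$ be finite sets. Outside a set of $\mu$-measure at most $(4n+2+|\mathcal P|+|\mathcal S|)e^{-u}$, we have*
$$\sum_iy_i\le3m,\qquad\|Z\xi\|_\infty\le8\beta\sqrt{u/m},\qquad H(\xi)\le32\beta u,\tag{3.4.1}$$
$$\langle s,\xi\rangle\le4\sqrt{mu}\quad\text{for all } s\in\mathcal S,\tag{3.4.2}$$
$$d(y,p)\le\ln\frac{\mu(x)}{\pi_p(x)}+2u\quad\text{for all } p\in\mathcal P.\tag{3.4.3}$$

*Proof.* Let each $a_i\in[-1,1]$ be a function of $x_1,\dots,x_{i-1}$. Given these coordinates, $\xi_i$ has mean 0 and variance at most $y_i$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\mathbf E_\mu\exp\Big\{\sum_ia_i\xi_i-\sum_ia_i^2y_i\Big\}\le1.$$
Taking $a_i=-1/2$, we find that $\sum_iy_i\le2m+4u\le3m$ except with probability at most $e^{-u}$. Replacing $a_i$ by $a_i\sqrt{u/m}$, we find that
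$$\mu\Big\{\sum_iy_i\le3m\ \text{ and }\ \sum_ia_i\xi_i>4\sqrt{mu}\Big\}\le e^{-u}.\tag{3.4.4}$$
This gives (3.4.2).

Another $4n$ applications of (3.4.4) bound all the sums $(Z\xi)_i$ and $r_i=\sum_{j<i}z_{ij}\xi_j$ in absolute value by $r=8\beta\sqrt{u/m}$. Now $H(\xi)=\sum_ir_i\xi_i$. We apply (3.4.4) once more, with $a_i=r_i/r$ if $|r_i|\le r$ and $a_i=0$ otherwise. This yields $H(\xi)\le4r\sqrt{mu}=32\beta u$.

Finally, $\mu(x)=\prod_iy_i^{x_i}(1-y_i)^{1-x_i}$. Thus $\sqrt{\pi_p(x)/\mu(x)}$ is a product whose $i$-th factor has conditional mean
$$\sqrt{y_ip_i}+\sqrt{(1-y_i)(1-p_i)}\le\exp\{-\tfrac12(\sqrt{y_i}-\sqrt{p_i})^2\}.$$
Hence $\mathbf E_\mu\big(e^{d(y,p)/2}\sqrt{\pi_p(x)/\mu(x)}\big)\le1$, and (3.4.3) follows by the Markov inequality. ∎

**(3.5) The points $p^{T,a}$.** By Lemma 3.3(2), the coordinates of $U_Tx$ lie in $n^{-2}\mathbb Z\cap[-5n,5n]$ for all $x\in\{0,1\}^n$. We let $a$ range over all vectors with such coordinates. The number $M$ of pairs $(T,a)$ is at most $n^{2t}$.

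For each pair, consider the function
$$g(p)=F(p)-\|U_Tp-a\|^2\quad\text{on the polytope}\quad\{p\in\mathcal Q:\operatorname{ex}_T(p)\le\theta m\}.$$
By Lemma 3.3(1), at a point of the polytope in $(0,1)^n$, the second derivative of $g$ in a direction $v$ is
$$2H(v)-2\|U_Tv\|^2-\sum_i\frac{v_i^2}{p_i(1-p_i)}\le-\frac34\|v\|^2.\tag{3.5.1}$$
So $g$ has a unique maximum point $p=p^{T,a}$. It lies in $(0,1)^n$, since otherwise the derivative of $g$ towards $p^T$ would be $+\infty$.

Since $\operatorname{ex}_T(p^T)=0<\theta m$, the Karush–Kuhn–Tucker conditions hold at $p$. They provide numbers $\kappa_1\ge0$ and $\kappa_2$, and a subgradient $s=s^{T,a}\in[0,1]^n$ of $\operatorname{ex}_T$ at $p$, such that
$$\nabla g(p)=\kappa_1s+\kappa_2\mathbf 1,\qquad\text{and}\qquad\langle s,p-2p^T\rangle=\theta m\ \text{ if }\kappa_1>0.\tag{3.5.2}$$

We can now improve a rough domination to one with a polynomial loss.

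**(3.6) Lemma.** *Let $L=5000\beta^2u=O(\beta^6\ell)$. For all $x\in X$ outside a set of $\mu$-measure at most $\epsilon$, and for all $t$-tuples $T$,*
$$\mu(x)\le e^{\theta m/5}\pi_T(x)\quad\text{implies}\quad\mu(x)\le e^L\pi_{p^{T,a}}(x),\quad\text{where } a=U_Tx.$$

*Proof.* Apply Lemma 3.4 with $\mathcal P$ consisting of all $p^T$ and $p^{T,a}$, and $\mathcal S$ of all $s^{T,a}$. The exceptional set has measure at most $(4n+2+3M)e^{-u}\le\epsilon$. Fix $x$ outside it and a tuple $T$ satisfying the hypothesis. Write $U=U_T$, $a=Ux$, $p=p^{T,a}$, $s=s^{T,a}$ and $d=d(y,p)$.

For $b,c\ge0$ we have $2(\sqrt b-\sqrt c)^2-(b-2c)=(\sqrt b-2\sqrt c)^2\ge0$. So, by (3.4.3) and (3.1.2),
$$\operatorname{ex}_T(y)\le2d(y,p^T)\le2\theta m/5+4u\le\theta m/2.\tag{3.6.1}$$
The function $-\ln\pi_p(x)$ is the affine function tangent to $\operatorname{ent}$ at $p$. Hence
$$Q:=\ln\frac{\mu(x)}{\pi_p(x)}=F(p)-\ln P+\langle\nabla F(p),x-p\rangle+H(x-p).\tag{3.6.2}$$

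We first bound the linear term. If $\kappa_1>0$, then (3.4.2), (3.5.2) and (3.6.1) give
$$\langle s,x-p\rangle=\langle s,\xi\rangle+\langle s,y-2p^T\rangle-\theta m\le4\sqrt{mu}+\operatorname{ex}_T(y)-\theta m\le0.$$
Since $\langle\mathbf 1,x-p\rangle=0$, in all cases $\langle\nabla g(p),x-p\rangle\le0$. As $a=Ux$, this says that
$$\langle\nabla F(p),x-p\rangle\le-2\|U(x-p)\|^2.\tag{3.6.3}$$

The quadratic term splits as
$$H(x-p)=H(y-p)+\langle Z\xi,y-p\rangle+H(\xi).$$
Let $w=(y+p)/2$. Then $\operatorname{ex}_T(w)\le\theta m$ by convexity, and $\sum_i(y_i-p_i)^2/w_i\le4d$. Lemma 3.3(2) and (3.4.1) give $\|U\xi\|\le17\beta\sqrt u$. So, by Lemma 3.3(1),
$$H(y-p)\le\|U(y-p)\|^2+d/2\le2\|U(x-p)\|^2+578\beta^2u+d/2.$$
The Cauchy–Schwarz inequality gives $\|y-p\|_1\le\sqrt{8md}$, so that
$$\langle Z\xi,y-p\rangle\le8\beta\sqrt{8ud}\le d/4+512\beta^2u.$$

We substitute these bounds, (3.4.1), (3.6.3) and Lemma 2.2(2) into (3.6.2). The terms with $U(x-p)$ cancel, and
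$$Q\le\beta+\ln(n+1)+1122\beta^2u+\tfrac34d.$$
Finally, $d\le Q+2u$ by (3.4.3), which gives $Q\le L$. ∎

## 4. Computing the partition function

We begin with an additive approximation for products of bounded pairwise factors.

**(4.1) Lemma.** *Let $Y_1,\dots,Y_N$ be finite sets. Let $c_i:Y_i\to\mathbb C$ and $f_{ij}:Y_i\times Y_j\to\mathbb C$ be functions with $|f_{ij}|\le1$. Then*
$$\sum_{y_1,\dots,y_N}\ \prod_ic_i(y_i)\prod_{i<j}f_{ij}(y_i,y_j)$$
*can be computed deterministically within additive error $\eta\prod_i\|c_i\|_1$, in time polynomial in $N$, $\max_i|Y_i|$ and $1/\eta$.*

*Proof.* We scale so that each $|c_i|$ is a probability distribution. Let $\mathcal H_i$ be the $L^2$ space of the product measure $|c_{i+1}|\times\dots\times|c_N|$, with $\mathcal H_N=\mathbb C$. Define $A_i:\mathcal H_{i-1}\to\mathcal H_i$ by
$$(A_i\psi)(y_{i+1},\dots,y_N)=\sum_{y_i}c_i(y_i)\,\psi(y_i,\dots,y_N)\prod_{j>i}f_{ij}(y_i,y_j).$$
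By the Cauchy–Schwarz inequality, $\|A_i\|\le1$. The sum we want is $A_N\cdots A_11$.

Call a function $\phi_0\prod_{j>i}\phi_j(y_j)$ an *atom* if $|\phi_0|\le1$ and all $|\phi_j|\le1$. The inner product of two atoms factors, so it is computable in polynomial time. The operator $A_i$ maps an atom to an explicit convex combination of $|Y_i|$ atoms.

Any convex combination $\psi=\sum_b\lambda_b\psi_b$ of atoms can be shortened by the following greedy step, as in [YZ26]. For every $\Phi\in\mathcal H_i$,
$$\sum_b\lambda_b\|\Phi+\psi_b-\psi\|^2=\|\Phi\|^2+\sum_b\lambda_b\|\psi_b-\psi\|^2\le\|\Phi\|^2+1.$$
Starting from $\Phi=0$, we add to $\Phi$ the difference $\psi_b-\psi$ that minimizes the resulting norm, and do this $r$ times. Then $\|\Phi\|^2\le r$, so the average of the $r$ chosen atoms is within $r^{-1/2}$ of $\psi$.

Take $r=\lceil N^2/\eta^2\rceil$. Start with the atom 1 and apply $A_1,\dots,A_N$ in turn, shortening after each step. Since $\|A_i\|\le1$, the total error is at most $Nr^{-1/2}\le\eta$. ∎

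**(4.2) Small subsets.** Apply Lemma 4.1 with $N=m$, $Y_i=V$ and $c_i=1$. Let $f_{ij}(v,w)=\exp\{z_{vw}-\beta/(m-1)\}$ for $v\ne w$ and $f_{ij}(v,v)=0$. The sum equals
$$m!\,e^{-\beta m/2}P\ge m!\binom nme^{-\beta m}\ge n^me^{-(\beta+1)m}.$$
Choosing $\eta=\epsilon e^{-(\beta+1)m}$, we approximate $P$ within relative error $\epsilon$ in $e^{O(\beta m)}(n/\epsilon)^{O(1)}$ time. This proves Theorem 1.3 when (3.1.1) fails.

From now on we assume (3.1.1). We also round the entries of $Z$ towards zero to multiples of $\epsilon/m^2$. This changes $\ln P$ by at most $\epsilon$, and we apply Section 3 to the rounded matrix.

**(4.3) Splitting the sum.** For each pair $(T,a)$, we first compute a discrete version $q=q^{T,a}$ of $p=p^{T,a}$. By (3.5.1), the ellipsoid method [GLS88] finds in polynomial time a point $\tilde p\in[0,1]^n$ with $\|\tilde p-p\|_\infty\le1/n$. Let $p_i'=(\tilde p_i+1/n)/(1+2/n)$. Then $p_i'\ge p_i/(1+2/n)$ and $1-p_i'\ge(1-p_i)/(1+2/n)$. We obtain $q$ by rounding each $\ln(p_i'/(1-p_i'))$ to a multiple of $1/n$. Thus
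$$\pi_q\ge e^{-3}\pi_p,\qquad\sum_iq_i\le2m,\qquad\ln\frac{q_i}{1-q_i}\in n^{-1}\mathbb Z\cap[-n,n].\tag{4.3.1}$$

Next we divide the weight of each $x$ among tuples to which Lemma 3.6 applies. Fix an integer $b$ with $|b|\le n^2$, which is a guess for $\lfloor\ln P\rfloor$. One of these guesses is correct.

Write $\ln\pi_T(x)=c_{T,0}+\sum_ic_{T,i}x_i$, and note that $|c_{T,i}|\le2\beta+\ln n$ for $i\ge1$. Let $R=\lceil\theta m/10\rceil$ and define
$$\zeta_T(x)=\frac1n\Big(\big\lfloor n(H(x)-b-c_{T,0})\big\rfloor-\sum_i\lfloor nc_{T,i}\rfloor x_i\Big),\qquad\alpha_T(x)=\Big(1-\frac{|\zeta_T(x)|}R\Big)_+.$$
For the correct guess, $\zeta_T(x)$ differs from $\ln(\mu(x)/\pi_T(x))$ by at most 2 on $X$.

Given $x\in X$, choose $k$ disjoint $t$-tuples $T_1,\dots,T_k\subset x$ uniformly at random. Accept each $T_j$ independently with probability $\alpha_{T_j}(x)$. Let $\chi_T(x)$ be the probability that the first accepted tuple is $T$. Explicitly,
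$$\chi_T(x)=\sum_{j=1}^k\frac{(m-jt)!}{m!}\sum_{\substack{T_1,\dots,T_j\subset x\text{ disjoint}\\T_j=T}}\alpha_{T_j}(x)\prod_{i<j}\big(1-\alpha_{T_i}(x)\big).\tag{4.3.2}$$
This experiment only defines the weights; the algorithm does not perform it.

Let $B=e^{b+L+4}$. For $q=q^{T,a}$, put
$$P_{T,a}=\sum_{\substack{x\in X:\ U_Tx=a,\\ e^{H(x)}\le B\pi_q(x)}}\chi_T(x)e^{H(x)},\qquad\text{and let}\quad\Sigma_b=\sum_{T,a}P_{T,a}.$$

**(4.4) Lemma.** *We have $\Sigma_b\le P$ for every $b$, and $\Sigma_b\ge(1-4\epsilon)P$ for $b=\lfloor\ln P\rfloor$.*

*Proof.* The first claim holds since $\sum_T\chi_T(x)\le1$.

Let $b=\lfloor\ln P\rfloor$, and let $x$ lie outside the exceptional sets of Lemmas 3.2 and 3.6, whose total measure is at most $3\epsilon$. Then
$$\mathbf E_{T\subset x}\big(1-\alpha_T(x)\big)\le\frac{\theta m/50+2}R\le\frac14.$$
Given the earlier tuples, $T_j$ is uniform among at least $(m-kt)^t\ge m^t/2$ tuples in $x$, by (3.1.2). So it is rejected with conditional probability at most $1/2$. Hence $\sum_T\chi_T(x)\ge1-2^{-k}\ge1-\epsilon$.

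If $\chi_T(x)>0$, then $\ln(\mu(x)/\pi_T(x))\le R+2\le\theta m/5$. Lemma 3.6 and (4.3.1) now give $e^{H(x)}\le B\pi_q(x)$ for $q=q^{T,a}$ with $a=U_Tx$. So $x$ contributes at least $(1-\epsilon)e^{H(x)}$ to $\Sigma_b$. ∎

**(4.5) Lemma.** *Each $P_{T,a}$ can be computed deterministically within additive error $\epsilon e^b/M$ in $(n/\epsilon)^{O(\beta^6)}$ time.*

*Proof.* We reduce the sum to Lemma 4.1 in three steps.

*Step 1: level sets.* Consider the following functions on $\{0,1\}^n$:
$$\sum_ix_i,\qquad\frac{m^2}\epsilon H(x),\qquad n\sum_ix_i\ln\frac{q_i}{1-q_i},\qquad\text{the coordinates of } n^2U_Tx.$$
These are $O(\beta^2)$ polynomials of degree at most 2, with integer values bounded by $(n/\epsilon)^{O(1)}$. So there are $(n/\epsilon)^{O(\beta^2)}$ candidate lists of values.

A list of values determines $H(x)$ and $\pi_q(x)$, and whether $x$ occurs in $P_{T,a}$. Hence $P_{T,a}$ is a linear combination, with known coefficients in $[0,B]$, of the sums of $\pi_q(x)\chi_T(x)$ over joint level sets contained in $X$.

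Fix such a level set. In the definition of each $\zeta_{T'}$, replace $H(x)$ by its value on this set. Then $n\zeta_{T'}$ becomes an affine function with integer values bounded by $n^{O(1)}$ on the cube, and (4.3.2) extends $\chi_T$ to the whole cube.

By discrete Fourier inversion, the indicator of the level set is an average of $(n/\epsilon)^{O(\beta^2)}$ functions $e^{\mathrm i\Psi(x)}$, each $\Psi$ a real polynomial of degree at most 2. It therefore suffices to compute the sums
$$\sum_{x\in\{0,1\}^n}\pi_q(x)\chi_T(x)e^{\mathrm i\Psi(x)}\tag{4.5.1}$$
within an additive error of $\epsilon M^{-1}e^{-L-4}(n/\epsilon)^{-O(\beta^2)}=(n/\epsilon)^{-O(\beta^6)}$.

*Step 2: acceptance probabilities.* Let $r=nR$, and choose an integer $N=n^{O(1)}$ exceeding all values of $r+n|\zeta_{T'}|$. For integers $|z|\le N-r$,
$$\Big(1-\frac{|z|}r\Big)_+=\sum_{\omega=0}^{N-1}a_\omega e^{2\pi\mathrm i\omega z/N},\qquad\text{where}\quad a_\omega=\frac1{rN}\Big|\sum_{l=0}^{r-1}e^{2\pi\mathrm i\omega l/N}\Big|^2.$$
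Here $a_\omega\ge0$ and $\sum_\omega a_\omega=1$. So $\alpha_{T'}$ and $1-\alpha_{T'}$ are both linear combinations of the functions $\exp\{2\pi\mathrm i\omega n\zeta_{T'}(x)/N\}$, with coefficients of total absolute value at most 2.

We treat the $k$ values of $j$ in (4.3.2) separately, and expand the factor belonging to $T_i$ using an index $\omega_i$.

*Step 3: a change of variables.* Call a vertex $v$ *light* if $q_v\le1/2$. Let $T_i^\circ$ be the set of light vertices of $T_i$, and write
$$x=x'+\sum_{i\le j}\mathbf 1_{T_i^\circ}.\tag{4.5.2}$$
Fix disjoint $T_1,\dots,T_j$. Then (4.5.2) is a bijection between the points $x$ containing these tuples and the points $x'\in\{0,1\}^n$ that equal 0 on their light vertices and 1 on their other vertices. Moreover,
$$\pi_q(x)=\pi_q(x')\prod_{i\le j}\prod_{v\in T_i}\rho_v,\qquad\text{where}\quad\rho_v=\min\Big\{1,\frac{q_v}{1-q_v}\Big\}\le2q_v.$$

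As the variables of Lemma 4.1, take the bits $x_1',\dots,x_n'$ and the pairs $(T_i,\omega_i)$ for $i\le j$, with $T_j=T$ fixed. Each variable has $n^{O(t)}$ values. Disjointness and the conditions on $x'$ are products of indicators involving two variables at a time.

By (4.5.2), $x$ is a sum of vectors, each depending on one variable. Hence $\Psi(x)$ and $\omega_i\zeta_{T_i}(x)$ are sums of real terms involving at most two variables. Their exponentials split into factors of modulus 1, as required.

The remaining weights each involve one variable. They have $\ell^1$ norm 1 for a bit, and at most $2(\sum_v\rho_v)^t\le2(4m)^t$ for a pair $(T_i,\omega_i)$. Since $(m-jt)!/m!\le(2/m)^{jt}$, Lemma 4.1 computes (4.5.1) within
$$\eta k\,(2\cdot8^t)^k=\eta\,\epsilon^{-O(t)}.$$
Thus $\eta=(n/\epsilon)^{-O(\beta^6)}$ suffices. ∎

**(4.6) The algorithm: proof of Theorem 1.3.** If (3.1.1) fails, we use Section 4.2. Otherwise we compute all $U_T$ and $q^{T,a}$. For each integer $|b|\le n^2$, Lemma 4.5 gives a real number $\widehat\Sigma_b$ within $\epsilon e^b$ of $\Sigma_b$. We output
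$$\max_b\big(\widehat\Sigma_b-\epsilon e^b\big).$$
By Lemma 4.4, the output lies between $(1-6\epsilon)P$ and $P$. It remains to rescale $\epsilon$ by a constant.

Only polynomially many bits of precision are needed:

- The point $p^T$ may be replaced by a nearby rational point of $\mathcal Q$, as Lemma 3.2 tolerates a constant factor in $\pi_T$.
- In Lemma 3.3 one may diagonalize a nearby matrix instead of $K$, since the constants leave room.
- The comparison of $e^{H(x)}$ with $B\pi_q(x)$ is made once per level set. After doubling $B$, it may err by a factor of 2.
- Each entry of an atom in Lemma 4.1 is a product of polynomially many input values. ∎

**(4.7) Proof of Corollary 1.5.** Substitute $s=2x-\mathbf 1$. Up to a constant, the exponent becomes $\sum_{i<j}4J_{ij}x_ix_j+\langle c,x\rangle$, where $c=2b-2J\mathbf 1$ and so $\|c\|_\infty\le4\beta$. On the $m$-subsets with $m\ge2$, this equals $H(x)$ for
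$$z_{ij}=4J_{ij}+\frac{c_i+c_j}{m-1}\quad(i\ne j),\qquad\text{and}\quad|z_{ij}|\le\frac{12\beta}{m-1}.$$
We apply Theorem 1.3 for each $m\ge2$ and add the terms with $m\le1$ directly. ∎

## 5. Remarks on zeros and on the complexity

**(5.1) Complex zeros.** Theorem 1.3 of [BD20] states that for each $0<\delta<1$ there are $\eta>0$ and $\omega>1$ such that $P_m(Z)\ne0$ whenever
$$n\ge\omega m,\qquad|\Re z_{ij}|\le\frac\delta{m-1},\qquad|\Im z_{ij}|\le\frac\eta{m-1}.$$
This fails for every $\delta>1$, because of the classical phase transition in the Curie–Weiss model.

Let $n$ be even. Choose signs $s_i=\pm1$, half of them positive, and let
$$z_{ij}=\frac{\delta s_is_j+\mathrm i\phi(s_i+s_j)}{m-1}\quad(i\ne j).$$
With $Y=\sum_{i\in S}s_i$, symmetry gives
$$P_m(Z)=\sum_{|S|=m}\exp\Big\{\frac{\delta(Y^2-m)}{2(m-1)}\Big\}\cos(\phi Y).$$
This is a positive multiple of $\mathbf E\cos(\phi Y)$, for a law of $Y$ that does not depend on $\phi$. As $n\to\infty$, this law tends to the one proportional to $\binom m{(m+Y)/2}\exp\{\delta Y^2/(2m-2)\}$.

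By Stirling's formula, under the limit law $|Y|/m$ converges in probability, as $m\to\infty$, to the positive root $y_*$ of $y=\tanh(\delta y)$. Take $m$ large, and then $n$ large. Then $P_m(Z)$ is positive at $\phi=0$ and negative at $\phi=\pi/(my_*)$. So it vanishes at a matrix with $(m-1)|\Im z_{ij}|\le2\pi/(my_*)$, which is less than any prescribed $\eta$.

**(5.2) The dependence on $\gamma$.** The Strongish Planted Clique Hypothesis [MRS21] asserts that, for some $0<c<1/2$, no algorithm of complexity $n^{o(\ln n)}$ distinguishes $G(n,1/2)$ from $G(n,1/2)$ with a planted clique of size $\lceil n^c\rceil$. Under this hypothesis, $\operatorname{den}_m(G;\gamma)$ cannot be approximated within a factor of 2 in $m^{o(\gamma^2/\ln\gamma)}n^{O(1)}$ time.

Indeed, let $m=\lceil20\ln n\rceil$ and $\gamma=\lceil5\ln n\rceil$. The probability that $G(n,1/2)$ has an $m$-subset of density at least $3/4$ is at most $n^me^{-m(m-1)/16}=o(1)$. So $\operatorname{den}_m(G;\gamma)\le e^{0.75\gamma m}$ with high probability. With a planted clique,
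$$\operatorname{den}_m(G;\gamma)\ge n^{-m}e^{\gamma m}\ge e^{0.8\gamma m}.$$
The supposed algorithm would tell the two cases apart in $n^{o(\ln n)}$ time.

We do not know whether a deterministic algorithm can match Theorem 1.4.

## 6. Proof of Theorem 1.4

We first obtain a crude estimate by importance sampling, where relative entropy controls the sample size, as in [CD18]. We then improve it by the method of Sinclair and Jerrum [SJ89].

**(6.1) A crude estimate.** We allow an arbitrary external field $c\in\mathbb R^n$. So now $P=\sum_{x\in X}e^{H(x)+\langle c,x\rangle}$, and $\mu$ is the corresponding probability measure. Let $\tilde\mu$ be the law of a uniformly random ordering of a set drawn from $\mu$.

We generate a sequence $v_1,\dots,v_m$ as follows. Given $T=(v_1,\dots,v_t)$ with $0\le t<m$, choose $v\notin T$ as the next element with probability
$$\frac1{m-t}\,\nu^T_{c+h_T}\{x:v\in x\}.$$
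These probabilities are expressed through elementary symmetric polynomials, so they are computable in polynomial time. Let $q$ be the law of the sequence. The chain rule, the first inequality of Lemma 2.3, and Lemma 2.4 with $\psi=0$ give
$$\mathrm{KL}(\tilde\mu\|q)\le\frac{\beta^2}2\Big(1+\sum_{t=1}^{m-1}\frac1t\Big)\le K,\qquad\text{where}\quad K=\frac{\beta^2}2(2+\ln m).$$

For $x=\{v_1,\dots,v_m\}$, consider the computable quantity
$$W=\frac{e^{H(x)+\langle c,x\rangle}}{m!\,q(v_1,\dots,v_m)}=P\,\frac{\tilde\mu}q,\qquad\text{so that}\quad\mathbf E_qW=P.$$
Since $\mathbf E_{\tilde\mu}(\ln(q/\tilde\mu))_+\le\mathbf E_{\tilde\mu}(q/\tilde\mu)=1$, we have $\mathbf E_{\tilde\mu}(\ln(W/P))_+\le K+1$. By the Markov inequality, the event $\mathcal E=\{W\le e^{K+2}P\}$ has $\tilde\mu$-probability $\alpha\ge1/(K+2)$.

Under $q$, the variable $\mathbf 1_{\mathcal E}W/P$ has mean $\alpha$ and variance at most $\alpha e^{K+2}$. Average $\lceil32(K+2)e^{K+2}\rceil$ independent copies of $W$. By the Chebyshev inequality, the average is less than $\alpha P/2$ with probability at most $1/8$. By the Markov inequality, it exceeds $8P$ with probability at most $1/8$.

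So the average is within a factor of $\Gamma=2K+8$ of $P$ with probability at least $3/4$. The median of $O(\ln(1/\eta))$ repetitions fails with probability at most $\eta$.

**(6.2) Improving the estimate.** Consider the tree of depth $n$ whose nodes are the prefixes $(x_1,\dots,x_i)$ of the points of $X$. Let $P_w$ be the total weight of the leaves below a node $w$.

Up to a known factor, $P_w$ is a sum over $m'$-subsets with an external field, for some $m'\le m$. Either it is trivial to compute, or (1.2.1) holds with $m'$ in place of $m$. So Section 6.1 provides estimates $\widehat P_w$ within a factor of $\Gamma$. At the leaves we use the exact weights. Suppose for now that all estimates are within this factor.

Give the edge from $w$ to its parent $w^-$ the weight $\widehat P_w$, and consider the lazy random walk on the weighted tree. The weighted degrees sum to at most $2\Gamma nP$. In the stationary distribution, the root therefore has mass at least $1/(2\Gamma^2n)$. The leaves have total mass at least $1/(2\Gamma n)$, distributed proportionally to $\mu$.

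For a node $w$ other than the root, the degrees in the subtree of $w$ sum to at most $2\Gamma nP_w\le2\Gamma^2n\widehat P_w$. Applying the Cauchy–Schwarz inequality along the paths to the root, for any function $f$ we get
$$\sum_w\deg(w)\big(f(w)-f(\text{root})\big)^2\le2\Gamma^2n^2\sum_{w\ne\text{root}}\widehat P_w\big(f(w)-f(w^-)\big)^2.$$
Hence the spectral gap of the lazy walk is at least $1/(4\Gamma^2n^2)$.

We run the walk from the root for $(\Gamma n/\epsilon)^{O(1)}$ steps and output its position if it is a leaf. Otherwise we repeat, up to $O(\Gamma n\ln(2/\epsilon))$ times. This samples from $\mu$ within $\epsilon/2$ in total variation.

Each $\widehat P_w$ is computed when first needed and then stored. We choose $\eta$ so that, with probability at least $1-\epsilon/2$, none of the estimates used fails. On that event the run coincides with one in which every failed estimate is replaced by the true value. The total error is thus at most $\epsilon$.

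The same sampler works below any node, so the usual reduction from counting to sampling applies [JVV86]. We descend from the root, each time moving to the child seen more often in the samples. With high probability its conditional probability is at least $1/3$, and we estimate it within relative error $\epsilon/(4n)$. The weight of the final leaf, divided by the product of these estimates, approximates $P$ within relative error $\epsilon$. For success probability $3/4$, it suffices to use $(n/\epsilon)^{O(1)}$ samples, each of accuracy $(\epsilon/n)^{O(1)}$.

The total time is
$$e^K(\Gamma n/\epsilon)^{O(1)}=(e^2m)^{\beta^2/2}\big((1+\beta)n/\epsilon\big)^{O(1)}.$$
Since $e^2<8$, this is at most $(8m)^{\beta^2/2}(n/\epsilon)^{O(1)}$. ∎
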